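\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}

\title{Continuous space-time transformations:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis and \v Semrl showed that a continuous self-map of four-dimensional Minkowski space which sends light cones into light cones is a Poincar\'e similarity, unless its range lies in a single light cone. We give a short, self-contained proof, based on the images of pairs of parallel light rays. It needs neither degree theory nor the classification of adjacency preservers, and the only topology involved is that of the real line. It applies without change to maps from a Minkowski space of dimension at least three into any Minkowski space.
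\end{abstract}

\section{Introduction and statement of the main result}

\subsection{The problem}

For a space-time event $r=(x,y,z,t)\in\R^4$, put $q(r)=t^2-x^2-y^2-z^2$. The light cone with vertex $r$ consists of the events $s$ with $q(s-r)=0$. A \textbf{Poincar\'e similarity} is a map $r\mapsto k\,Qr+a$, where $k>0$, $a\in\R^4$, and $Q$ is a Lorentz matrix, that is, the matrix of a linear map preserving $q$. By Alexandrov's theorem \cite{Al} (see also Zeeman \cite{Zee}), these are the only bijections of $\R^4$ which, together with their inverses, preserve the relation $q(r_1-r_2)=0$.

De Seguins Pazzis and \v Semrl \cite{SS} considered continuous maps $\phi:\R^4\to\R^4$, not assumed to be injective or surjective, such that
\begin{equation}\label{oneway}
q(r_1-r_2)=0\ \Longrightarrow\ q\bigl(\phi(r_1)-\phi(r_2)\bigr)=0 .
\end{equation}

\begin{definition}
A map is \textbf{degenerate} if some light cone contains all its values.
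\end{definition}

Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{SS}.

\begin{theorem}\label{main}
Every continuous map $\phi:\R^4\to\R^4$ that satisfies \eqref{oneway} is degenerate or is a Poincar\'e similarity.
\end{theorem}

We know of two earlier proofs. The original one studies the maps induced by $\phi$ on the spheres of light directions. By means of a countability argument, invariance of domain and the degree of maps between spheres, it shows that a non-degenerate $\phi$ is injective on each light ray. It then identifies $\R^4$ with the $2$ by $2$ hermitian matrices and invokes the classification of adjacency preservers by Huang and \v Semrl \cite{HuS}. Later, Mori and \v Semrl \cite[Theorem 1.2]{MS} classified the solutions of \eqref{oneway} without assuming continuity. Their theorem implies Theorem \ref{main}, but it rests on a long analysis in the conformal compactification of $\R^4$. The proof below uses none of these results.

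\subsection{Restatement for arbitrary Minkowski spaces}

By a \textbf{Minkowski space} we mean $\R^n$, $n\geq2$, with the quadratic form
\[
q(x)=x_n^2-x_1^2-\dots-x_{n-1}^2 .
\]
The polar form is written $B$, and the same letters $q$ and $B$ serve in every dimension. Following \cite{SS}, we call two points \textbf{coherent} if $q(x-y)=0$, and a map is a \textbf{coherency preserver} if it sends coherent pairs to coherent pairs. Such a map is degenerate when all its values are coherent with one point. We shall prove the following statement.

\begin{theorem}\label{general}
Let $V$ and $W$ be Minkowski spaces with $\dim V\geq3$, and let $\phi:V\to W$ be a non-degenerate continuous coherency preserver. Then $L:=\phi-\phi(0)$ is linear, and there is a number $\lambda>0$ such that $q(Lx)=\lambda\,q(x)$ for all $x\in V$.
\end{theorem}

Theorem \ref{main} is the case $V=W=\R^4$, with $k=\sqrt\lambda$ and $Q=k^{-1}L$. Dimension three is not covered in \cite{SS}, and the corresponding question for arbitrary maps is left open in \cite{MS}. In dimension two the statement is false: in coordinates where $q(s,t)=st$, consider $(s,t)\mapsto(s^3,t)$.

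\subsection{Structure of the article}

Section \ref{basic} collects standard facts on light rays. Section \ref{inj} is the heart of the proof. There we show that two parallel light rays in a common timelike plane are sent into disjoint lines, from which injectivity is immediate. In Section \ref{sim} we deduce that $\phi$ is affine.

Several ingredients come from earlier work. Lemma \ref{nonconstant} and its proof are those of \cite[Proposition 4.1]{SS}, and the local constancy argument in Lemma \ref{meet} is akin to the one used for degenerate maps in \cite[Proposition 3.1]{SS}. The passage from parallel light rays to parallelograms and then to linearity follows Zeeman's scheme \cite{Zee}. Finally, comparing lines by projecting one onto another is a standard device in the theory of generalized polygons, where B\"odi and Kramer \cite{BK} proved a dichotomy of the same kind: continuous homomorphisms are injective or locally constant. We do not use their result.

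\section{Basic lemmas}\label{basic}

\subsection{Coherent lines}

A \textbf{null vector} is a nonzero vector $u$ with $q(u)=0$. A \textbf{coherent line}, or light ray, is a line $a+\R u$ with $u$ null. Its points are pairwise coherent. The null vectors $e_n\pm e_k$, $k<n$, span $\R^n$, so every vector is a finite sum of null vectors.

\begin{lemma}\label{proj}
Let $\ell=a+\R u$ be a coherent line in a Minkowski space, and let $x$ be a point.
\begin{itemize}
\item[(a)] If $B(x-a,u)\neq0$, then $x$ is coherent with exactly one point of $\ell$.
\item[(b)] If $B(x-a,u)=0$ and $x\notin\ell$, then $q(x-y)<0$ for every $y\in\ell$.
\item[(c)] If $x$ is coherent with two distinct points of $\ell$, then $x\in\ell$.
\item[(d)] If $v$ is a null vector not proportional to $u$, then $B(u,v)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $a=0$. The identity
\[
q(x-su)=q(x)-2s\,B(x,u)
\]
gives (a). In case (b), it shows that $q(x-su)$ does not depend on $s$. As $u_n\neq0$, we can choose $s$ so that the nonzero vector $x-su$ has last coordinate $0$, and then $q(x-su)<0$. Statement (c) follows from (a) and (b), and (d) follows from (b) with $x=v$ and $y=0$.
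\end{proof}

\subsection{Linked lines}

We say that two parallel coherent lines $\ell=a+\R u$ and $m=b+\R u$ are \textbf{linked} if $B(b-a,u)\neq0$. Since $B$ is non-degenerate, every coherent line is linked to some other one.

\begin{lemma}\label{coord}
Let $\ell$ and $m$ be linked lines in a Minkowski space $V$ with $\dim V\geq3$. After a translation, we have
\[
\ell=\R u\quad\text{and}\quad m=v+\R u,\qquad\text{with $u,v$ null and } B(u,v)=1 .
\]
Put $E=\{u,v\}^\perp$. Then $V=\R u\oplus\R v\oplus E$, the space $E$ is nonzero, and $q(w)<0$ for all nonzero $w\in E$. Moreover, for $s\in\R$, $t\neq0$ and $w\in E$,
\begin{equation}\label{foot}
su+tv+w\quad\text{is coherent with}\quad\Bigl(s+\frac{q(w)}{2t}\Bigr)u .
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $\ell=\R u$. By Lemma \ref{proj}(a), some $v\in m$ is coherent with $0$. As $B(u,v)\neq0$, we can rescale $u$ to get $B(u,v)=1$. The plane spanned by $u$ and $v$ is non-degenerate, which gives the decomposition, and $\dim E=\dim V-2\geq1$. The sign of $q$ on $E$ is given by Lemma \ref{proj}(b). Finally, \eqref{foot} follows from $q(cu+tv+w)=2ct+q(w)$ with $c=-q(w)/(2t)$.
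\end{proof}

\section{From coherency preservers to injective maps}\label{inj}

For the rest of the article, $\phi:V\to W$ satisfies the assumptions of Theorem \ref{general}. These assumptions are invariant under translations of $V$ and of $W$. Hence, when dealing with a pair of linked lines, we may use the notation of Lemma \ref{coord}.

\subsection{Images of coherent lines}

\begin{lemma}\label{nonconstant}
The map $\phi$ is not constant on any coherent line.
\end{lemma}

\begin{proof}
Suppose that $\phi$ takes the single value $p$ on the coherent line $a+\R u$. By Lemma \ref{proj}(a), $\phi(x)$ is coherent with $p$ whenever $B(x-a,u)\neq0$. Such points $x$ are dense in $V$. By continuity all values of $\phi$ are coherent with $p$, so $\phi$ is degenerate, a contradiction.
\end{proof}

Thus, for each coherent line $\ell$, the set $\phi(\ell)$ has at least two points, and its points are pairwise coherent. By Lemma \ref{proj}(c) it lies in a unique coherent line of $W$, which we denote by $\ell'$.

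\subsection{Images of linked lines}

\begin{lemma}\label{meet}
If $\ell$ and $m$ are linked, then $\ell'$ and $m'$ are equal or disjoint.
\end{lemma}

\begin{proof}
Write $\ell=\R u$ and $m=v+\R u$, and suppose that $\ell'\cap m'$ is a single point $p$.

Let $s\in\R$. If $\phi(su)\neq p$, then $\phi(su+v)\in m'$ is coherent with the two distinct points $p$ and $\phi(su)$ of $\ell'$. It therefore lies on $\ell'$, and so equals $p$. In either case, the coherent line $su+\R v$ contains a point that is mapped to $p$. Consequently $\phi(su+tv)$ is coherent with $p$ for all $s,t\in\R$.

Put $\ell_t=tv+\R u$. As $p$ is coherent with every point of $\phi(\ell_t)$, Lemmas \ref{nonconstant} and \ref{proj}(c) give $p\in\ell_t'$ for all $t$. Fix $t$, and choose $s$ with $\phi(su+tv)\neq p$. For $r$ close to $t$, the point $\phi(su+rv)\in\ell_r'$ is also different from $p$. It is coherent with both $p$ and $\phi(su+tv)$, so it lies on $\ell_t'$. The lines $\ell_r'$ and $\ell_t'$ then share two points, and hence coincide.

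Thus $t\mapsto\ell_t'$ is locally constant on $\R$, and therefore constant. This gives $\ell'=\ell_0'=\ell_1'=m'$, a contradiction.
\end{proof}

\begin{proposition}\label{disjoint}
If $\ell$ and $m$ are linked, then $\ell'$ and $m'$ are disjoint.
\end{proposition}

\begin{proof}
Write $\ell=\R u$ and $m=v+\R u$. By Lemma \ref{meet}, we only have to rule out $\ell'=m'$, so assume that this equality holds.

The set $\{x\in V:\phi(x)\notin\ell'\}$ is open, and it is nonempty because $\phi$ is non-degenerate. Hence there are a number $s_0$, a nonzero $w\in E$, and a nonempty open interval $J\subset\R\setminus\{0,1\}$ such that $\phi(s_0u+tv+w)\notin\ell'$ for all $t\in J$. For such $t$, the line $k_t=tv+w+\R u$ is linked to $\ell$, and $k_t'\neq\ell'$. By Lemma \ref{meet}, no point of $k_t$ is mapped into $\ell'$.

Let $r\in\R$ and $t\in J$, and consider the point
\[
x=\Bigl(r-\frac{q(w)}{2t}\Bigr)u+tv+w\ \in k_t .
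\]
Applying \eqref{foot} to $x$ and to $x-v$, we see that $x$ is coherent with
\[
ru\in\ell\qquad\text{and}\qquad v+\bigl(r+\delta(t)\bigr)u\in m,
\qquad\text{where }\ \delta(t)=\frac{q(w)}{2t(t-1)} .
\]
The images of these two points lie on $\ell'=m'$, whereas $\phi(x)$ does not. By Lemma \ref{proj}(c) the two images must be equal:
\[
\phi\bigl(v+(r+\delta(t))u\bigr)=\phi(ru)\qquad\text{for all } r\in\R,\ t\in J .
\]
As $q(w)\neq0$, the function $\delta$ is continuous and nonconstant on $J$, so $\delta(J)$ contains a nonempty open interval $I$. The map $s\mapsto\phi(v+su)$ is then constant on every translate $r+I$ of $I$, and hence on $\R$. This contradicts Lemma \ref{nonconstant}.
\end{proof}

\begin{corollary}\label{injective}
The map $\phi$ is injective.
\end{corollary}

\begin{proof}
Let $a\neq b$. Since the null vectors span $V$, one of them, say $u$, satisfies $B(b-a,u)\neq0$. The lines $a+\R u$ and $b+\R u$ are linked, so $\phi(a)\neq\phi(b)$.
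\end{proof}

\section{From injective maps to similarities}\label{sim}

\subsection{Parallelism}

\begin{lemma}\label{onto}
For every coherent line $\ell$ we have $\phi(\ell)=\ell'$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{coord} for $\ell=\R u$ and any line linked to it. We may assume that $\phi(0)=0$, so that $\ell'=\R u'$ for a null vector $u'$. Then $\phi(su)=f(s)u'$, where $f:\R\to\R$ is continuous and injective, hence strictly monotone.

Fix a nonzero $w\in E$, and put
\[
z=\phi(w),\qquad y_s=w+\frac{q(w)}{2s}\,v\quad(s\neq0).
\]
The point $y_s$ is coherent with $w$ and, by \eqref{foot}, with $su$. We first note that $z\notin\ell'$. Otherwise $\phi(y_1)$ would be coherent with the two distinct points $\phi(w)$ and $\phi(u)$ of $\ell'$, and so would lie on $\ell'$. This is excluded by Proposition \ref{disjoint}, because $y_1+\R u$ is linked to $\ell$.

Next, the coherency of $\phi(y_s)$ with $f(s)u'$ reads
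\begin{equation}\label{limit}
q\bigl(\phi(y_s)\bigr)=2f(s)\,B\bigl(\phi(y_s),u'\bigr),
\end{equation}
and $\phi(y_s)\to z$ as $|s|\to\infty$. If $B(z,u')$ were nonzero, $f$ would have the same finite limit at $+\infty$ and at $-\infty$, which is impossible for a strictly monotone function. Hence $B(z,u')=0$, and $q(z)<0$ by Lemma \ref{proj}(b). Now \eqref{limit} forces $|f(s)|\to\infty$ as $|s|\to\infty$. Being continuous and monotone, $f$ is surjective.
\end{proof}

\begin{lemma}\label{parallel}
If $\ell$ and $m$ are linked, then $\ell'$ and $m'$ are parallel.
\end{lemma}

\begin{proof}
Write $\ell'=p+\R u'$, and suppose that $m'$ is not parallel to $\ell'$. By Lemma \ref{proj}(d), some $z\in m'$ satisfies $B(z-p,u')=0$. By Proposition \ref{disjoint} and Lemma \ref{proj}(b), $z$ is coherent with no point of $\ell'$. However, Lemma \ref{onto} gives $z=\phi(y)$ with $y\in m$, and $y$ is coherent with a point of $\ell$ by Lemma \ref{proj}(a). This is a contradiction.
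\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{general}]
Let $x\in V$, and let $u$ and $v$ be non-proportional null vectors. By Lemma \ref{proj}(d), opposite sides of the parallelogram $x$, $x+u$, $x+u+v$, $x+v$ lie on linked lines. By Lemma \ref{parallel}, the vector
\[
\phi(x+u+v)-\phi(x+v)-\phi(x+u)+\phi(x)
\]
is therefore parallel to both $(x+\R u)'$ and $(x+\R v)'$. These two lines meet only at $\phi(x)$, by Lemma \ref{onto} and the injectivity of $\phi$. So the vector is zero:
\begin{equation}\label{square}
\phi(x+v+u)-\phi(x+v)=\phi(x+u)-\phi(x).
\end{equation}
As $\dim V\geq3$, every null vector is a limit of null vectors not proportional to $u$. By continuity, \eqref{square} holds for all null vectors $u$ and $v$.

Recall that every vector is a sum of null vectors. It follows from \eqref{square} that $\phi(x+u)-\phi(x)$ is independent of $x$ when $u$ is null, and then, by telescoping, when $u$ is arbitrary. In other words, $L=\phi-\phi(0)$ is additive. Being continuous, it is linear. It is also injective, and it sends null vectors to null vectors.

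Let $n=\dim V$, let $S=\{x\in V:x_n=0\}$, and put $\lambda=q(Le_n)$. If $x\in S$ and $q(x)=-1$, then both vectors $e_n\pm x$ are null, so
\[
\lambda\pm2B(Le_n,Lx)+q(Lx)=0 .
\]
By homogeneity, $B(Le_n,Lx)=0$ and $q(Lx)=\lambda q(x)$ for all $x\in S$. Hence $q\circ L=\lambda q$ on $V=S\oplus\R e_n$. Finally, $\dim L(S)\geq2$, so for some nonzero $x\in S$ the last coordinate of $Lx$ vanishes. Then $q(x)$ and $q(Lx)$ are both negative, and therefore $\lambda>0$.
\end{proof}

\end{document}
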